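\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmq}[prop]{Remark}
\newtheorem*{rmqq}{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\uu}{\mathfrak u}
\newcommand{\MF}{\mathbf{MF}}
\newcommand{\N}{\mathbf N}
\newcommand{\T}{\mathbf T}
\newcommand{\V}{\mathbf V_{\mathrm{cris}}}
\newcommand{\D}{\mathbf D_{\mathrm{cris}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\End}{End}
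\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\res}{res}

\title{Strongly divisible lattices and Wach modules:\\ the exact range of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dorat constructed a tensor functor to Wach modules on the category generated by the strongly divisible lattices whose filtration has length at most $p-2$. We determine all the sets of weights for which such a functor exists, for every prime $p$ and every perfect residue field. Over an algebraically closed residue field they are the sets of diameter at most $p-1$ and the sets $\{r,r+p\}$. For any other set, some strongly divisible lattice is not the reduction of a Wach module; this answers a question of Berger, Li and Zhu. The same sets govern the lattice-preserving points of the torsor comparing the \'etale and crystalline fibre functors. We also give an exact criterion for lattices with $G$-structure, $G$ being a smooth affine group.

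\medskip\noindent Mathematics Subject Classification: 11F80, 11F85, 11S20, 11S23.

\noindent Keywords and Phrases: crystalline representations, strongly divisible lattices, Wach modules, tannakian categories.
\end{abstract}

\section*{Introduction}

Fix a prime $p$ (we allow $p=2$) and a perfect field $k$ of characteristic $p$. Put $W=W(k)$ and $K=W[1/p]$. Write $\sigma$ for the Frobenius, $\Gamma_K$ for the absolute Galois group of $K$ and $\chi$ for the cyclotomic character. The condition $\cd_pk=0$ means that all finite extensions of $k$ have degree prime to $p$. It holds for algebraically closed fields and fails for finite fields.

The functors $\D$ and $\V$ are quasi-inverse $\otimes$-equivalences between crystalline representations of $\Gamma_K$ and (weakly) admissible filtered $\phi$-modules \cite{CF}. Each side has its own integral structures: Galois stable lattices on one side, strongly divisible lattices on the other. Fontaine and Laffaille \cite{FL} matched them when the \emph{length} of the filtration, the difference between its extreme jumps, is at most $p-2$. This bound does not survive tensor products.

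The Wach module $\N(T)$ of a stable lattice $T$ exists in all weights and is compatible with tensor products \cite{Be}. It is a module over $S=W[\![\pi]\!]$, and $\N(T)/\pi$ is a lattice in $\D(T[1/p])$. We say that a strongly divisible lattice $M$ \emph{comes from} $T\subset\V(M[1/p])$ if $\N(T)/\pi=M$. Berger, Li and Zhu asked whether every $M$ comes from some $T$ \cite[\S5, (1)]{BLZ}. Building on work of Wach \cite{Wa}, Dorat \cite[Th\'eor\`eme 1]{Do} showed, for $p$ odd, that this holds on the tensor category generated by the lattices with jumps in $[2-p,0]$, and that the Wach module can be chosen there as a $\otimes$-functor of $M$. We determine how far his theorem extends.

A \emph{lift} of $M$ is a Wach module $N$ with a $\phi$-equivariant identification $N/\pi=M$ under which $\Fil^iN$ maps onto $\Fil^iM$ for all $i$. A lattice with a lift comes from a stable lattice. For a class $\B$ of admissible modules, let $\gen\B$ be the tannakian category it generates, and let $\MF\gen\B$ be the category of \emph{all} strongly divisible lattices in objects of $\gen\B$. For $\Sigma\subset\Z$, we write $\gen\Sigma$ and $\MF\gen\Sigma$ when $\B$ is the class of modules with jumps in $\Sigma$. A \emph{lifting functor} is a $\Z_p$-linear $\otimes$-functor $F$ to Wach modules, with a $\otimes$-isomorphism $F(M)/\pi\simeq M$ making $F(M)$ a lift of $M$. Such a functor is exact and fully faithful (\S\ref{wach}).

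\begin{theorem}\label{main}
For a non-empty set $\Sigma\subset\Z$, the following are equivalent.
\begin{itemize}
\item[(a)] There is a lifting functor on $\MF\gen\Sigma$.
\item[(b)] Every strongly divisible lattice with jumps in $\Sigma$ comes from a stable lattice.
\item[(c)] If $\cd_pk=0$: the diameter of $\Sigma$ is at most $p-1$, or $\Sigma=\{r,r+p\}$ for some $r$.

If $\cd_pk\ne0$: the diameter of $\Sigma$ is at most $p-2$, or $p$ is odd and $\Sigma=\{r,r+p\}$ for some $r$.
\end{itemize}
\end{theorem}

\begin{rmqq}
For intervals, Dorat's bound $p-2$ is thus optimal over a finite field. Over an algebraically closed field the optimal bound is $p-1$, with no condition on the slopes.
\end{rmqq}

The construction does not really use the weights of $M$. For an admissible module $D$, let $G_D\subset GL(D)$ be the group of $\otimes$-automorphisms of the forgetful functor on $\gen D$. Its Lie algebra $\g_D$ is a filtered $\phi$-submodule of $\End(D)$, and a one-sided bound on $\g_D$ is enough.

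\begin{theorem}\label{adjoint}
Let $\B$ be the class of admissible $D$ such that the jumps of $\g_D$ are $\ge1-p$ and, if $\cd_pk\neq0$, its slopes are $>1-p$. There is a lifting functor on $\MF\gen\B$ whose underlying functor is $M\mapsto M\otimes_WS$.
\end{theorem}

The class $\B$ is not contained in $\gen\Sigma$ for any finite $\Sigma$ (Remark \ref{larger}). So the domain of the functor is enlarged for every $k$, including $k=\F_p$.

Dorat deduced from his functor a point over $\widehat\E_{nr}$ of the torsor comparing the two fibre functors, which preserves the Fontaine--Laffaille lattices \cite[Th\'eor\`eme 2]{Do}. The exact range for such a point is the same as above, although Wach modules no longer appear in the condition.

\begin{theorem}\label{torsor}
Let $k$ be algebraically closed. The conditions of Theorem \ref{main} are equivalent to:
\begin{itemize}
\item[(d)] there is a $\otimes$-isomorphism $\iota:\V(D)\otimes_{\Q_p}K\simeq D$ of functors on $\gen\Sigma$ such that every strongly divisible lattice with jumps in $\Sigma$ is $\iota(T\otimes W)$ for a stable lattice $T$.
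\end{itemize}
One can then choose $\iota$ so that every $M$ in $\MF\gen\Sigma$ is $\iota(T\otimes W)$ for a lattice $T$ from which $M$ comes. Such an $\iota$ also exists on the category $\gen\B$ of Theorem \ref{adjoint}.
\end{theorem}

Up to twice the Fontaine--Laffaille range we can say which individual lattices occur. Write $\phi_i=p^{-i}\phi$. Choose a splitting $M=\bigoplus M_i$ of the filtration, and let $H\in\End(M)$ be multiplication by $i$ on $M_i$.

\begin{theorem}\label{single}
Let $p$ be odd. Suppose that $M$ has length at most $2p-3$, or at most $2p-2$ if $\cd_pk=0$. Then $M$ comes from a stable lattice if and only if some $\theta\in\Fil^{1-p}\End(M)$ satisfies
\begin{equation}\label{theta}
\theta-\phi_{1-p}(\theta)\equiv\phi(H)\pmod p .
\end{equation}
\end{theorem}

Finally, let $\G$ be a smooth affine group scheme over $\Z_p$, $\mu$ a cocharacter of $\G_W$ and $b\in\G(W)$. For a representation $\Lambda$ of $\G$ on a finite free $\Z_p$-module, let $M_b(\Lambda)$ be $\Lambda\otimes W$, with $\Fil^i$ the sum of the weight spaces of $\mu$ of weight $\ge i$ and with $\phi=b\circ(1\otimes\sigma)\circ\mu(p)$. We say that $M_b$ \emph{lifts} if there is a $\Z_p$-linear $\otimes$-functor $F$ from these representations to Wach modules, with a $\otimes$-isomorphism $F/\pi\simeq M_b$ making each $F(\Lambda)$ a lift. In \cite[\S6]{Do} such data are studied under a bound on the weights of a faithful representation. The exact condition involves only the Lie algebra.

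\begin{theorem}\label{group}
Suppose that $p$ is odd, that $\cd_pk=0$ and that $\mu$ is defined over $\Z_p$. Put $H=d\mu(1)$. Then $M_b$ lifts for every $b\in\G(W)$ if and only if
\begin{itemize}
\item[(i)] the weights of $\mu$ on $\Lie\G$ are $\ge-p$, and
\item[(ii)] for every $a\in\G(k)$, the component of weight $-p$ of $\Ad(a)H\in\Lie\G_k$ is zero.
\end{itemize}
\end{theorem}

The fixed point method below is that of Wach and Dorat, and the use of Wintenberger's splitting to obtain functoriality is Dorat's idea. We run the iteration inside the tannakian group, where the exponential carries a bound on the Lie algebra to all representations at once. In weight $p-1$ the iteration no longer contracts; we then solve an Artin--Schreier equation and make the solutions compatible by compactness. Single lattices of length $p-1$ are treated, under a condition on slopes, in \cite[\S V.2]{Be}. Correcting the Frobenius by a truncated series, as we do for $\{0,p\}$, goes back to the rank two constructions of \cite{BLZ}. The operator $\theta$ is a counterpart of the mod $p$ Sen operator of Drinfeld and Bhatt--Lurie (see \cite{Bh}). The calculation in Proposition \ref{gap} is a form of the calculation of the exponential of $\Q_p(r)$ by Bloch and Kato \cite{BK}.

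Among later works, \cite{TVX} and \cite{IKY} compare Fontaine--Laffaille modules with prismatic $F$-gauges, and obtain equivalences in weights $[0,p-2]$. For reductive groups, bounds on $\langle\alpha,\mu\rangle$ are used to study crystalline deformation rings in \cite{BL} and \cite{PY}. Tensor-preserving isomorphisms of lattices are constructed in \cite{Ki} and \cite{Va}, starting from a Galois lattice or a $p$-divisible group. Here the strongly divisible lattice is prescribed and the Galois lattice has to be found.

\section{Recollections}

\subsection{$(\phi,\Gamma)$-modules}

Let $H_K=\ker\chi$ and $\Gamma=\Gamma_K/H_K\simeq\Z_p^\times$. Let $\Delta\subset\Gamma$ be the subgroup of order $p-1$, and let $\gamma_0$ satisfy $\chi(\gamma_0)=1+p$. On $S$ we have $\phi(\pi)=(1+\pi)^p-1$ and $\gamma(\pi)=(1+\pi)^{\chi(\gamma)}-1$. Put $t=\log(1+\pi)$. Let $\OO_\E$ be the $p$-adic completion of $S[1/\pi]$, $\E=\OO_\E[1/p]$, and $\OO_{nr}$ the completed maximal unramified extension of $\OO_\E$. It is a $W$-subalgebra of $W(k_1)$ for an algebraically closed field $k_1\supset k$.

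By \cite{Fo}, the functor $\T(\mathcal M)=(\mathcal M\otimes\OO_{nr})^{\phi=1}$ is an exact $\otimes$-equivalence from \'etale $\phi$-modules (resp.\ $(\phi,\Gamma)$-modules) over $\OO_\E$ to $\Z_p$-representations of $H_K$ (resp.\ $\Gamma_K$), and
\begin{equation}\label{periods}
\T(\mathcal M)\otimes_{\Z_p}\OO_{nr}=\mathcal M\otimes_{\OO_\E}\OO_{nr}.
\end{equation}

Lubin--Tate theory gives $\varpi\in\pi+\pi^2\Z_p[\![\pi]\!]$ with $\phi(\varpi)=\varpi^p+p\varpi$, on which $\Delta$ acts through $\chi$. Put $x=\varpi^{p-1}$, $q=p+x$ and $S_0=S^\Delta=W[\![x]\!]$. Then $qS=(\phi(\pi)/\pi)S$ and
\[
\phi(x)=xq^{p-1},\qquad \gamma(x)\equiv\chi(\gamma)^{p-1}x \pmod{x^2},\qquad \gamma(q)/q\in1+x\Z_p[\![x]\!].
\]

\subsection{Wach modules}\label{wach}

A Wach module is a finite free $S$-module $N$ with a continuous semilinear action of $\Gamma$, trivial modulo $\pi$, and a $\Gamma$-equivariant isomorphism $(\phi^*N)[1/q]\simeq N[1/q]$. Put $\Fil^iN=\{y\in N:\phi(y)\in q^iN\}$. We use the following results of Berger \cite[\S\S II.1, III.4]{Be}.
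\begin{itemize}
\item The functor $N\mapsto\T(N):=\T(N\otimes\OO_\E)$ is a $\otimes$-equivalence from Wach modules to stable lattices in crystalline representations. A quasi-inverse is $\N$.
\item With the image filtration, $(N/\pi)[1/p]$ is $\D(\T(N)[1/p])$, functorially and compatibly with tensor products.
\item If its jumps are $\ge0$, then $\phi(N)\subset N$.
\end{itemize}
In particular reduction modulo $\pi$ is faithful, so a lifting functor is fully faithful. It is also exact, since a bounded complex of finite free $S$-modules which is exact modulo $\pi$ is exact.

Averaging a basis over $\Delta$ shows that $N^\Delta$ is free over $S_0$, that $N=N^\Delta\otimes_{S_0}S$ and that $N^\Delta/x=N/\pi$. By averaging again, $\Fil^iN^\Delta$ and $\Fil^iN$ have the same image in $N/\pi$.

\subsection{Strongly divisible lattices}

A lattice $M$ in a filtered $\phi$-module, with the induced filtration, is strongly divisible if $M=\sum\phi_i(\Fil^iM)$. A filtered $\phi$-module is admissible exactly when it contains such a lattice \cite{La,CF}. We write $M\{i\}$ for $M$ with its jumps raised by $i$ and $\phi$ multiplied by $p^i$. Thus $W\{1\}$ has the lift $S\{1\}=\varpi S\otimes\Z_p(-1)$, on whose basis $\phi$ acts by $q$. Twisting affects neither the existence of a lift nor the property of coming from a stable lattice.

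Let $M=\bigoplus M_i$ be a splitting of the filtration. The map $f$ equal to $\phi_i$ on $M_i$ is a $\sigma$-linear bijection of $M$. We write $\mu$ and $\mu'$ for the cocharacters with weight spaces $M_i$ and $f(M_i)$. Their derivatives are $H$ and $\phi(H)=\phi H\phi^{-1}$. Wintenberger \cite{Wi} constructed a splitting of all strongly divisible lattices which is functorial and compatible with tensor products. It defines a cocharacter of each group $G_D$.

\begin{lem}\label{AS}
If $\cd_pk=0$, then $k$ is infinite, and $1-\psi$ is surjective for every $\sigma$-linear endomorphism $\psi$ of a finitely generated $W$-module. If $\cd_pk\neq0$, there is a finite extension $k'/k$ with $(\sigma-1)k'\ne k'$.
\end{lem}

\begin{proof}
By successive approximation we may assume that the module is killed by $p$. The solutions of $(1-\psi)y=z$ over $\bar k$ form a torsor under a finite abelian $p$-group. This torsor is trivial if the Galois group of $k$ has order prime to $p$. Otherwise some finite extension $k'$ has a cyclic extension of degree $p$, and Artin--Schreier theory applies.
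\end{proof}

\section{Construction of the functor}

\subsection{The equation to be solved}

\begin{defi}
A \emph{datum} consists of:
\begin{itemize}
\item a family $\mathcal L$ of strongly divisible lattices;
\item a linear algebraic group $G$ over $K$ acting on $M[1/p]$ for every $M\in\mathcal L$, faithfully for at least one $M$;
\item a $\sigma$-semilinear automorphism $\phi$ of $G$ with $\phi(gm)=\phi(g)\phi(m)$;
\item a cocharacter $\mu$ of $G$ which defines a splitting of every $M\in\mathcal L$.
\end{itemize}
\end{defi}

We use two kinds of data. An admissible module $D$ gives $G=G_D$ and $\mathcal L=\MF\gen D$, with Wintenberger's $\mu$. A triple $(\G,\mu,b)$ gives $G=\G_K$ and $\mathcal L=\{M_b(\Lambda)\}$.

Fix a datum. Then $\mu'$ is also a cocharacter of $G$, and $\g=\Lie G$ is graded, hence filtered, by $\mu$. For a faithful $M$, the lattice $\g\cap\End(M)$ is graded and normalized by $f$, so it is strongly divisible. The slopes of $\g$ are therefore at least its smallest jump. For $n\ge1$, put $\psi_n=p^{n(p-1)}\phi$ on $\g$, and consider the condition
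\begin{itemize}
\item[$(\mathrm H_n)$] the jumps of $\g$ are $\ge-n(p-1)$ and, if $\cd_pk\ne0$, its slopes are $>-n(p-1)$.
\end{itemize}

Let $G_n$ be the kernel of $G(K[\![x]\!])\to G(K[x]/x^n)$. The \emph{leading term} of an element of $G_n$ is its coefficient of $x^n$; this identifies $G_n/G_{n+1}$ with $\g$. Let $U_n\subset G_n$ be the subgroup which stabilizes $M\otimes S_0$ for every $M\in\mathcal L$. It is closed for the topology of $p$-adic convergence of the coefficients. Let $\uu\subset\g$ be the set of leading terms of $U_1$. For a triple $(\G,\mu,b)$, a closed embedding $\G\subset GL(\Lambda)$ shows that $U_n$ is the kernel of $\G(S_0)\to\G(S_0/x^n)$, and $\uu=\Lie\G\otimes W$ by smoothness.

\begin{lem}\label{u}
The set $\uu$ is a finite free $W$-module. If $\cd_pk=0$ and $(\mathrm H_n)$ holds, then $\psi_n(\uu)\subset\uu$ and $(1-\psi_n)\uu=\uu$.
\end{lem}

\begin{proof}
The substitutions $x\mapsto wx$, for $w\in W$, show that the group $\uu$ is a $W$-module. It lies in $\End(M)$ for a faithful $M$. It is stable under conjugation by $f$ (let $\sigma$ act on the coefficients of series) and by $\mu(W^\times)$. If $k$ is infinite, the latter implies that $\uu$ is graded. In degree $l\ge-n(p-1)$, the map $\psi_n$ is $p^{n(p-1)+l}$ times conjugation by $f$. Now apply Lemma \ref{AS}.
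\end{proof}

Let $\phi$ act diagonally on $M\otimes K[\![x]\!]$, where it is bijective, and let $\Gamma$ act on the second factor. For $A\in U_1$, put
\[
P=A\,\mu'(q/p)\in G_1,\qquad\Phi=P\circ\phi,\qquad\text{so that}\quad\Phi(m)=q^iA f(m)\quad(m\in M_i).
\]
Conjugation by $\Phi$ defines an automorphism $\Psi$ of $G_1\rtimes\Gamma$. It preserves $G_n$ and acts on leading terms by $\psi_n$. For $\gamma\in\Gamma$,
\begin{equation}\label{psigamma}
\Psi(\gamma)=P\gamma(P)^{-1}\,\gamma=A\,\mu'\bigl(q/\gamma(q)\bigr)\,\gamma(A)^{-1}\,\gamma\ \in\ U_1\gamma .
\end{equation}
A \emph{solution} of the datum is an element $A\in U_1$ together with a homomorphism $\gamma\mapsto\tau_\gamma\in U_1\gamma$ such that $\Psi(\tau_\gamma)=\tau_\gamma$ for all $\gamma$.

\begin{lem}\label{solution}
Given a solution, the operators $\Phi$ and $\tau_\gamma$ make $M\otimes S$ a lift of $M$ for each $M\in\mathcal L$, and
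\begin{equation}\label{fil}
\Fil^i(M\otimes S)=\bigoplus\nolimits_l M_l\otimes\pi^{\max(0,i-l)}S.
\end{equation}
\end{lem}

\begin{proof}
For $s\in S$ and $j\geq0$, one has $\phi(s)\in q^jS$ if and only if $s\in\pi^jS$. Together with the formula for $\Phi$, this gives \eqref{fil}. It remains to check continuity. An open subgroup $\Gamma'$ acts trivially on $S/(p,\pi)^j$. It then acts on $M\otimes S/(p,\pi)^j$ by linear maps congruent to $1$ modulo $\pi$, so the open subgroup $\Gamma'^{\,p^j}$ acts trivially.
\end{proof}

For our two kinds of data, the elements of $G$ are $\otimes$-automorphisms of the forgetful functor. A solution therefore gives a lifting functor on $\MF\gen D$, respectively a lift of $M_b$.

\subsection{Integrality and convergence}

Call $h\in G_1$ \emph{filtered} if $\log h=\sum_{j\ge1}X_jx^j$ with $X_j\in\Fil^{-j(p-1)}\g$ for all $j$. The next lemma requires nothing of the weights of the lattices in $\mathcal L$.

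\begin{lem}\label{integral}
If $h\in U_1$ is filtered, then $\Psi(h)\in U_1$. In particular, if the jumps of $\g$ are $\ge-n(p-1)$, then $\Psi(U_m)\subset U_m$ for $m\geq n$.
\end{lem}

\begin{proof}
Let $M\in\mathcal L$, and write the action of $h$ as $\sum h_jx^j$ with $h_j\in\End(M)$. The filtration of $\End(M[1/p])$ is multiplicative and $h=\exp(\log h)$, so $h_j\in\Fil^{-j(p-1)}\End(M)$. Write $h_j=\sum_lh_{j,l}$ with $h_{j,l}\in\End(M)$ of degree $l\ge-j(p-1)$. Then
\[
A^{-1}\Psi(h)A=\sum_{j,l}x^j\,q^{\,j(p-1)+l}\,fh_{j,l}f^{-1},
\]
and every term lies in $\End(M)\otimes S_0$.
\end{proof}

\begin{lem}\label{fixed}
Suppose that the jumps of $\g$ are $\ge-m(p-1)$ and its slopes are $>-m(p-1)$. Then each coset of $G_m$ in $G_1\rtimes\Gamma$ contains at most one fixed point of $\Psi$. If $\Psi(\tau)\in U_m\tau$, there is a fixed point in $U_m\tau$.
\end{lem}

\begin{proof}
For $m'>m$, the logarithm identifies $G_m/G_{m'}$ with a finite dimensional $K$-vector space, on which $\Psi$ is $\sigma$-linear. For the $x$-adic filtration, the graded pieces of this operator are the $\psi_j$ with $m\le j<m'$. Its slopes are therefore positive, and $\Psi^i(h)\to1$ for all $h\in G_m$. This gives uniqueness.

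Let $h=\Psi(\tau)\tau^{-1}\in U_m$. Then $\Psi^i(\tau)\tau^{-1}=\Psi^{i-1}(h)\cdots\Psi(h)h$. The factors lie in $U_m$ by Lemma \ref{integral} and tend to $1$. The product converges in $GL(M\otimes S_0)$ for a faithful $M$, hence in $U_m$. The limit of $\Psi^i(\tau)$ is the required fixed point.
\end{proof}

Under $(\mathrm H_n)$, this lemma applies with $m=n+1$, and also with $m=n$ if $\cd_pk\ne0$.

\begin{prop}\label{exist}
A datum has a solution in each of the following cases:
\begin{itemize}
\item[(1)] $(\mathrm H_1)$ holds;
\item[(2)] $(\mathrm H_2)$ holds and $\mu=\nu^p$ for a cocharacter $\nu$ of $G$.
\end{itemize}
\end{prop}

\begin{proof}
In case (1), put $n=1$, $\nu'=\mu'$, $A=1$ and $Q=q/p$. In case (2), put $n=2$, write $\mu'=\nu'^{\,p}$, and put $A=\nu'(1-x)$ and $Q=(1+x/p)^p(1-x)$. In both cases $P=\nu'(Q)$ and $Q\equiv1$ modulo $x^n$. The series $Q/\gamma(Q)=1+a_\gamma x^n+\cdots$ has coefficients in $\Z_p$, and
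\begin{equation}\label{cocycle}
a_{\gamma\delta}=a_\gamma+\chi(\gamma)^{n(p-1)}a_\delta .
\end{equation}
Let $Y\in\uu$ be the leading term of $\nu'(1+x)\in U_1$. By \eqref{psigamma}, $\Psi(\gamma)\gamma^{-1}=\nu'(Q/\gamma(Q))$ lies in $U_n$ and has leading term $a_\gamma Y$.

If $\cd_pk\ne0$, Lemma \ref{fixed} gives a fixed point $\tau_\gamma\in U_n\gamma$, unique in $G_n\gamma$. By uniqueness, $\tau_{\gamma\delta}=\tau_\gamma\tau_\delta$.

Suppose that $\cd_pk=0$. By Lemma \ref{u}, there is $X\in\uu$ with
\begin{equation}\label{X}
X-\psi_n(X)=Y.
\end{equation}
Choose $h(x)\in U_1$ with leading term $X$, and put $\tau=h(a_\gamma x^n)\,\gamma\in U_n\gamma$. By Lemma \ref{integral}, $\Psi(\tau)\gamma^{-1}$ lies in $U_n$. Its leading term is $a_\gamma\psi_n(X)+a_\gamma Y=a_\gamma X$, which is also that of $\tau\gamma^{-1}$. Hence $\Psi(\tau)\in U_{n+1}\tau$. Lemma \ref{fixed} gives a fixed point $\tau_\gamma\in U_n\gamma$, and it is the only fixed point in $G_n\gamma$ such that $\tau_\gamma\gamma^{-1}$ has leading term $a_\gamma X$. By \eqref{cocycle}, $\tau_{\gamma\delta}=\tau_\gamma\tau_\delta$.
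\end{proof}

\subsection{The functor}

\begin{proof}[Proof of Theorem \ref{adjoint}]
Since $\g_{D\oplus D'}\subset\g_D\oplus\g_{D'}$, the class $\B$ is stable under direct sums. So $\gen\B$ is the directed union of the categories $\gen D$, $D\in\B$. Proposition \ref{exist}(1) applies to each of them, and we need compatible solutions.

If $\gen D\subset\gen{D'}$, the restriction $G_{D'}\to G_D$ is compatible with $\phi$, $\mu$ and the groups $U_n$. When $\cd_pk\ne0$, the solutions are compatible by their uniqueness. When $\cd_pk=0$, they are compatible as soon as the elements $X$ are. For each $D$, the solutions of \eqref{X} in $\uu$ form a coset of $\uu^{\psi_n=1}$, which is a finitely generated $\Z_p$-module. We thus have an inverse system of non-empty compact spaces, and its limit is non-empty.
\end{proof}

\begin{prop}\label{ca}
If $\Sigma$ satisfies condition (c) of Theorem \ref{main}, there is a lifting functor on $\MF\gen\Sigma$ whose underlying functor is $M\mapsto M\otimes S$.
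\end{prop}

\begin{proof}
If $D$ has length at most $h$, the jumps and slopes of $\g_D\subset\End(D)$ are $\ge-h$. So Theorem \ref{adjoint} covers all cases except $\Sigma=\{r,r+p\}$.

Take first $\Sigma=\{0,p\}$. If $D$ has jumps in $\Sigma$, all degrees in $\gen D$ are divisible by $p$, so $\mu=\nu^p$. The jumps of $\g_D$ are $\ge-p\ge-2(p-1)$, and the last inequality is strict for $p$ odd. Thus $(\mathrm H_2)$ holds. Proposition \ref{exist}(2) and the limit argument above give a lifting functor $F_0$ on $\MF\gen{\{0,p\}}$.

Conjugate all the operators of $F_0$ by $\nu(\lambda)$, where $\lambda=\prod_{j\ge0}\phi^j(1-x)^{-1}\in1+xS_0$. The Frobenius of $F_0(W\{p\})$ becomes $q^p(1-x)\lambda/\phi(\lambda)=q^p$. In rank one the Frobenius determines the action of $\Gamma$, because $1$ is the only element of $1+\pi S$ fixed by $\phi$. So now $F_0(W\{p\})=S\{1\}^{\otimes p}$.

Consider the category generated by $\gen{\{0,p\}}$ and $K\{1\}$; it contains $\gen{\{r,r+p\}}$. On it, the gradings $\mu$ and $\mu'$ induce the same $\Z/p$-grading, since they do so on the generators. Hence every strongly divisible lattice $M$ in this category is the direct sum of the subobjects $M^{(j)}=\bigoplus_{i\equiv j\,(p)}M_i$, functorially and compatibly with tensor products. Moreover $M^{(j)}\{-j\}$ lies in $\MF\gen{\{0,p\}}$. Put
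\[
F(M)=\bigoplus_{j\bmod p}F_0\bigl(M^{(j)}\{-j\}\bigr)\otimes S\{1\}^{\otimes j}.
\]
By our normalization, this structure on $M\otimes S$ does not depend on the representatives $j$. Therefore $F$ is a $\otimes$-functor.
\end{proof}

\begin{rmq}\label{larger}
Let $m\geq1$, and let $D_0$ have a basis $e_0,e_1$ of degrees $-1,m$, exchanged by $f$. It is simple, and $\g_{D_0}$ is diagonal. Since $e_0\notin(1-\phi)\Fil^0D_0$, there is a non-split extension $D$ of $K$ by $D_0$. Then $\g_D$ is an extension of $\g_{D_0}$ by $D_0$. Its jumps are $-1,0,m$ and its slopes are $\ge0$, so $D\in\B$ for all $p$ and $k$. If $D\in\gen{D'}$, then $\g_D$ is a quotient of $\g_{D'}$, so $D'$ has length at least $m$.
\end{rmq}

\begin{rmq}
For $M'\subset M$, the operators descend to $(M/M')\otimes S$. They commute with any morphism $M/M'\to L/L'$ of filtered modules, as one sees on the strongly divisible lattice $M\times_{L/L'}L$. So our functors extend to the torsion objects considered in \cite{Do}. We assert fullness only for lattices.
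\end{rmq}

\section{Lattices which come from Wach modules}

\subsection{Lifting the filtration}

\begin{prop}\label{weak}
If $M$ has length at most $2p-2$ and comes from $T$, then $\N(T)$ is a lift of $M$.
\end{prop}

\begin{proof}
We may assume that the jumps lie in $[0,2p-2]$. Put $N=\N(T)^\Delta$, and write $N=M\otimes S_0$ by choosing a $W$-linear section of $N\to M$. Every $m\in\Fil^iM$ has a preimage in $\Fil^iN[1/p]$, and we want one in $\Fil^iN=N\cap\Fil^iN[1/p]$. We have $\Fil^0N=N$ and $x\Fil^lN\subset\Fil^{l+p-1}N$. Two preimages differ by an element of $xN[1/p]$, so $\Fil^lM\subset\Fil^lN$ for $l\le p-1$.

Choose a homogeneous basis $(m_\alpha)$ of $M$, with degrees $l_\alpha$. For $l_\alpha\le p-1$, the element $n_\alpha=q^{-l_\alpha}\phi(m_\alpha)\in N$ reduces to $f(m_\alpha)$. These elements are therefore part of a basis of $N$, which we fix.

Let $p\le i\le2p-2$ and $m\in\Fil^iM$. Both $x^2N$ and the $xm_\alpha$ with $l_\alpha>i-p$ lie in $\Fil^iN$. So $m$ has a preimage in $\Fil^iN[1/p]$ of the form
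\[
y=m+x\sum_{l_\alpha\le i-p}w_\alpha m_\alpha,\qquad w_\alpha\in K.
\]
Write $\phi(y)=q^iz$, and let $z_\alpha\in S_0[1/p]$ be the coordinate of $z$ on $n_\alpha$. As $z$ reduces to $\phi_i(m)\in M$, we have $z_\alpha(0)\in W$. The coordinate of $\phi(m)\in N$ on $n_\alpha$ is $q^{p-1+l_\alpha}u_\alpha$, where
\[
u_\alpha=q^{\,i-p+1-l_\alpha}z_\alpha-x\,\sigma(w_\alpha).
\]
Hence $u_\alpha\in S_0[1/p]\cap S_0[1/q]=S_0$. The exponent of $q$ is positive, so evaluation at $x=0$ and $x=-p$ gives $u_\alpha(0)\in pW$ and $u_\alpha(-p)=p\sigma(w_\alpha)$. These two values are congruent modulo $p$. Thus $w_\alpha\in W$, and $y\in N$.
\end{proof}

\subsection{The first obstruction}

Fix a triple $(\G,\mu,b)$, and put $H=d\mu(1)$. Every strongly divisible lattice with a splitting is of the form $M_b(\Z_p^d)$ with $\G=GL_d$.

\begin{prop}\label{jet}
Suppose that $p$ is odd and that $(\mathrm H_n)$ holds. Suppose that there are $A\in U_1$ and a filtered $g\in U_1$ with $\Psi(g\gamma_0)\in G_n\,g\gamma_0$. Then $M_b$ lifts.
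\end{prop}

\begin{proof}
Put $\tau=g\gamma_0$. By Lemma \ref{integral} and \eqref{psigamma}, $\Psi(\tau)\tau^{-1}$ lies in $U_n$; let $Z\in\uu$ be its leading term. If $\cd_pk=0$, solve $X-\psi_n(X)=Z$ in $\uu$ and multiply $\tau$ on the left by an element of $U_n$ with leading term $X$. Then $\Psi(\tau)\in U_{n+1}\tau$. In both cases Lemma \ref{fixed} gives a fixed point $\tau_{\gamma_0}\in U_1\gamma_0$. On each $M\otimes S_0/(p,x)^j$ it has $p$-power order, so $\tau_{\gamma_0}^s$ is defined for $s\in\Z_p$. Since $\Gamma=\Delta\times\gamma_0^{\Z_p}$ and $\Delta$ acts trivially on $S_0$, we obtain a solution by putting $\tau_\delta=\delta$ for $\delta\in\Delta$.
\end{proof}

Let $\epsilon=(1-(1+p)^{p-1})/p\in\Z_p^\times$. If $A,g\in U_1$ have leading terms $A_1,g_1$, then $P$ has leading term $A_1+\phi(H)/p$. By \eqref{psigamma}, the relation $\Psi(g\gamma_0)\in G_2\,g\gamma_0$ is equivalent to
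\begin{equation}\label{first}
g_1-\phi_{1-p}(g_1)=\epsilon\,\bigl(\phi(H)+pA_1\bigr).
\end{equation}

\begin{prop}\label{obstruction}
\begin{itemize}
\item[(1)] If a strongly divisible lattice $M$ has a lift, then \eqref{theta} has a solution in $\Fil^{1-p}\End(M)$.
\item[(2)] If $M_b$ lifts, then \eqref{theta} has a solution in $\Fil^{1-p}\uu$.
\item[(3)] The converse of (2) holds if $p$ is odd and $(\mathrm H_2)$ holds.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $N$ be a lift. Lifting each $M_i$ into $\Fil^iN^\Delta$ identifies $N^\Delta$ with $M\otimes S_0$, in such a way that the Frobenius is $\Phi$ for some $A\in GL(M\otimes S_0)$ congruent to $1$ modulo $x$. Let $\gamma_0$ act as $g\gamma_0$, with $g=\sum g_jx^j$. It preserves the filtration \eqref{fil}, so $g_j\in\Fil^{-j(p-1)}\End(M)$. By \eqref{first}, $\theta=g_1/\epsilon$ solves \eqref{theta}.

(2) The reduction of this $\theta$ modulo $p$ is the operator induced by $(\epsilon x)^{-1}(\gamma_0-1)$ on $N^\Delta/(p,x)$. It is functorial in $N$, and on a tensor product it equals $\theta\otimes1+1\otimes\theta$. Now $\G$ represents the $\otimes$-automorphisms of the forgetful functor on its finite free representations \cite{Br}. So a lift of $M_b$ yields an element of $\Lie\G_k=\uu/p$. Choose a closed embedding $\G\subset GL(\Lambda)$. Then $\uu$ is a graded direct summand of $\End(M_b(\Lambda))$, and we conclude by (1).

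(3) Given $\theta$, put $g_1=\epsilon\theta$ and define $A_1\in\uu$ by \eqref{first}. Choose $g,A\in U_1$ with these leading terms. Since $\Fil^{-2(p-1)}\g=\g$, the element $g$ is filtered. Apply Proposition \ref{jet} with $n=2$.
\end{proof}

Theorem \ref{single} follows from Proposition \ref{weak} and Proposition \ref{obstruction} for $\G=GL_d$.

\begin{rmq}
The proof of (1) shows that, for $\G=GL_d$, a lift provides $A$ and $g$ as in Proposition \ref{jet}. So for $p$ odd and in any weight, the existence of a lift is decided modulo $x^n$ as soon as $(\mathrm H_n)$ holds. We have put this condition in closed form only for $n\le2$.
\end{rmq}

\begin{lem}\label{generic}
Let $\mu$ be defined over $\Z_p$, and let $a\in\G(W)$ satisfy $\Ad(a)H\notin\Fil^{1-p}\uu+p\uu$. Suppose that $k$ is infinite, or that $1-p$ is not a weight of $\uu$. Then there is $s\in W^\times$ such that, for $b=\mu(s)a$, the congruence \eqref{theta} has no solution in $\Fil^{1-p}\uu$.
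\end{lem}

\begin{proof}
Work in $\uu/p$, with a homogeneous basis defined over $\F_p$. Let $y$ be the component of degree $1-p$ of $\theta$. The congruence reads
\begin{equation}\label{explicit}
\theta=\Ad(b)\bigl(H+\sigma(y)\bigr).
\end{equation}
Take $b=\mu(s)a$ and put $\lambda=\bar s^{\,p-1}$. Consider the component of degree $1-p$ of \eqref{explicit}, and the $p$-th root of a coordinate of lower degree at which $\Ad(a)H$ does not vanish. We obtain equations
\[
\lambda y=v+B\sigma(y),\qquad \ell(y)=1,
\]
where the vector $v$, the matrix $B$ and the linear form $\ell$ are defined over $k$ and do not depend on $s$. If $1-p$ is not a weight, the second equation is impossible.

Suppose that the system is solvable for infinitely many $\lambda\in k$. By Chevalley's theorem it is solvable for $\lambda$ transcendental, with $y$ algebraic over $k(\lambda)$. The first equation has Jacobian $\lambda\cdot\mathrm{Id}$, so $k(\lambda,y)$ is separable over $k(\lambda)$. But $\lambda=\ell(\lambda y)=\ell(v)+\ell(B\sigma(y))$ is a $p$-th power in $k(\lambda,y)$, a contradiction.
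\end{proof}

\subsection{Ordinary lattices}

Call a strongly divisible lattice $L$ \emph{unit-root} if its only jump is $0$. The Wach modules of unramified lattices are the $L\otimes S$ with $L$ unit-root, so $L\{i\}$ comes from exactly one stable lattice. Call $M$ \emph{ordinary} if it has a finite increasing filtration by saturated subobjects whose $i$-th graded piece is $L_i\{i\}$, with $L_i$ unit-root. This induces a filtration on $\V(M[1/p])$. A lattice $T$ in this space is \emph{adapted} to $M$ if $L_i\{i\}$ comes from $\mathrm{gr}_iT$ for every $i$.

\begin{lem}\label{ordinary}
An ordinary $M$ comes from a stable lattice $T$ if and only if $T$ is adapted to $M$.
\end{lem}

\begin{proof}
Identify the graded pieces of $M[1/p]$ with its slope components. It suffices to show that $M=\bigoplus L_i\{i\}$ and that $\N(T)/\pi=\bigoplus\N(\mathrm{gr}_iT)/\pi$ for every stable $T$. We may assume that the smallest jump is $0$.

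Let $T_0=\mathrm{gr}_0T\subset T$, $\N(T_0)=L\otimes S$ and $N=\N(T)$. The map $L/p\to N/p$ is injective, because $T_0/p\to T/p$ is. Let $L'\subset L/p$ be the preimage of $\pi(N/p)$. It is stable under $\phi$, so $L'=\phi^j(L')$ maps into $\pi^{p^j}(N/p)$ for all $j$. Hence $L'=0$. Thus $\N(T_0)$ is a direct summand of $N$, and the quotient is a Wach module, namely $\N(T/T_0)$. By Fitting's lemma, the $\phi$-stable lattice $N/\pi$ is the direct sum of $L$ and of its part of positive slopes, which is then $\N(T/T_0)/\pi$. We conclude by induction. Fitting's lemma gives the decomposition of $M$ in the same way.
\end{proof}

Let $r\ge1$, let $L$ be unit-root, and let $c\in L$. Define an ordinary lattice with jumps $0$ and $r$ by
\[
M(L,r,c)=L\oplus We,\qquad\phi(e)=p^re,\qquad\Fil^r=W(e+p^rc).
\]
It is strongly divisible, since $\phi_r(e+p^rc)=e+\phi(c)$.

\begin{prop}\label{gap}
Suppose that there is an $H_K$-stable lattice adapted to $M(L,r,c)$.
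\begin{itemize}
\item[(1)] If $r\ge p+1$, then $\phi(c)\equiv c$ modulo $pL$.
\item[(2)] If $r=p-1$ or $r=p=2$, and if $L=(W(k'),\sigma)$ for a finite extension $k'/k$, then $\bar c\in(\sigma-1)k'$.
\end{itemize}
\end{prop}

\begin{proof}
We first compute the extension of \'etale $\phi$-modules. Let $D=M(L,r,c)[1/p]$, and let $N=\N(T)[1/p]$ for any $\Gamma_K$-stable lattice $T\subset\V(D)$. Put $L_S=L\otimes S[1/p]$. By the proof of Lemma \ref{ordinary}, $N$ is an extension of $S[1/p]\,\pi^r\eta$ by $L_S$. Here $\eta$ is a basis of $\Z_p(-r)$, with $\phi(\eta)=\eta$, and $\pi^r\eta$ reduces to the class of $e$.

Choose $y\in\Fil^rN$ reducing to $e+p^rc$. Multiplying $y$ by an element of $1+\pi S[1/p]$ and adding an element of $\pi^rN\subset\Fil^rN$, we may assume that $y$ maps to $\pi^r\eta$. Put $z=\pi^{-r}y$. Then
\[
\beta:=(\phi-1)z\in\pi^{-r}L_S,\qquad(\chi(\gamma)^r\gamma-1)z\in\pi^{-r}(L_S\cap\Fil^rN)=L_S .
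\]
Since $\Gamma$ acts on $\pi^jN/\pi^{j+1}N$ through $\chi^j$, taking invariants identifies $N\otimes K[\![t]\!]$ with $D\otimes K[\![t]\!]$, compatibly with $\phi$ and $\Gamma$. Write $z=t^{-r}e+\sum_{j\ge-r}w_jt^j$, with $w_j\in L[1/p]$ and $w_{-r}=p^rc$. The second relation above gives $w_j=0$ for $-r<j<0$. Therefore
\[
\beta=(\phi(c)-p^rc)\,t^{-r}+(\phi-1)w_0+O(t).
\]
Let $B_r$ be the $r$-th Bernoulli number, and put
\[
\kappa=\frac{\phi(c)-p^rc}{(r-1)!},\qquad \xi=\Bigl(-\frac d{dt}\Bigr)^{r-1}\Bigl(\frac1\pi\Bigr)+(-1)^r\frac{B_r}r=\frac{(r-1)!}{t^r}+O(t).
\]
The first summand of $\xi$ lies in $\Z[1/\pi]$, because $d/dt=(1+\pi)\,d/d\pi$. The element $\beta-\kappa\xi-(\phi-1)w_0$ lies in $\pi L_S$, where $1-\phi$ has the inverse $\sum\phi^j$. So $\beta\equiv\kappa\xi$ modulo $(\phi-1)L_S$.

An $H_K$-stable adapted lattice corresponds to a $\phi$-stable lattice in $N\otimes\E$ which is an extension of $\OO_\E\eta$ by $L\otimes\OO_\E$. Applying $\phi-1$ to a preimage of $\eta$ in this lattice, we find $\omega\in L\otimes\E$ with
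\begin{equation}\label{class}
\kappa\xi\equiv(1-\phi)\omega\pmod{L\otimes\OO_\E}.
\end{equation}

(1) For $u=\sum u_j\pi^j\in\E$ and $a\in\Z_p$, put
\[
\hat u(a)=\res\bigl(u\,(1+\pi)^{a-1}d\pi\bigr)=\sum_{j\ge0}u_{-j-1}\binom{a-1}j .
\]
This is a continuous function of $a$, with values in $W$ if $u\in\OO_\E$, and $\hat\xi(a)=a^{r-1}$. Moreover $\widehat{\phi(u)}(a)$ equals $\sigma(\hat u(a/p))$ if $p\mid a$, and is zero otherwise. By continuity it suffices to check this for $u\in S[1/\pi]$. Then $\widehat{\phi(u)}(a)$ is the sum of the residues at the points $1+\pi=\zeta$ with $\zeta^p=1$, and the residue at $\zeta$ is $\zeta^ap^{-1}\sigma\bigl(\res_{t=0}(u\exp(at/p)\,dt)\bigr)$.

Apply this transform to \eqref{class} at $a=1,p,p^2,\dots$. As $p^{r-1}\kappa\in L$, we get
\[
\hat\omega(1)\equiv\kappa,\qquad\hat\omega(p^j)\equiv\phi\bigl(\hat\omega(p^{j-1})\bigr)\pmod L\qquad(j\ge1).
\]
Hence $\hat\omega(p^j)\equiv\phi^j(\kappa)$. By continuity at $0$, this sequence is eventually constant modulo $L$, so $(\phi-1)\kappa\in L$. Since $p$ divides $(r-1)!$, it follows that $(\phi-1)c\in pL$.

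(2) Here $(r-1)!$ is a unit, so $\kappa\in L$, while $B_r/r\notin\Z_p$ by the theorem of von Staudt and Clausen. Multiplying \eqref{class} by an element of $\Z_p$, we find $\omega'$ with $\kappa/p\equiv(\phi-1)\omega'$ modulo $L\otimes\OO_\E$. The latter is a discrete valuation ring with uniformizer $p$ and residue field $k'(\!(\pi)\!)$. If $\omega'$ has valuation $-j<-1$, the reduction of $p^j\omega'$ is fixed by $\phi$ and so lies in $\F_p$. We can then raise the valuation of $\omega'$ by subtracting an element of $\Q_p$. We may thus assume that $p\omega'$ is integral. Its reduction is a root of $Y^p-Y=\bar\kappa$ in $k'(\!(\pi)\!)$, hence in $k'$. So $\bar\kappa$, and therefore $\bar c$, lies in $(\sigma-1)k'$.
\end{proof}

\section{End of the proof of Theorem \ref{main}}

Proposition \ref{ca} gives (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is clear. We prove (b)$\Rightarrow$(c) in a form which will be used again.

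\begin{prop}\label{counter}
If $\Sigma$ does not satisfy (c), some ordinary lattice with jumps in $\Sigma$ comes from no stable lattice.
\end{prop}

\begin{proof}
We may translate $\Sigma$. There are three cases.

Suppose that $\Sigma\supset\{0,r\}$ with $r\ge p+1$. Let $L$ have a basis of two vectors exchanged by $\phi$, and let $c$ be one of them. By Lemma \ref{ordinary} and Proposition \ref{gap}(1), the lattice $M(L,r,c)$ comes from no stable lattice.

Suppose that $\cd_pk\ne0$ and $\Sigma\supset\{0,r\}$, with $r=p-1$ or $r=p=2$. Take $k'$ as in Lemma \ref{AS} and $c\in W(k')$ with $\bar c\notin(\sigma-1)k'$. Lemma \ref{ordinary} and Proposition \ref{gap}(2) apply to $M(W(k'),r,c)$.

If no translate of $\Sigma$ falls under these two cases, we may assume that $\Sigma\supset\{0,i,p\}$ with $0<i<p$, and that either $k$ is infinite or $i\notin\{1,p-1\}$. Let $\G=GL_3$, let $\mu$ have weights $(0,i,p)$, and let $a=1+E_{12}+E_{23}$. Modulo $p$ we have $H=iE_{22}$. The coefficient of $\Ad(a)H$ on $E_{13}$, which has degree $-p$, is therefore $-i\ne0$. Choose $b=\mu(s)a$ as in Lemma \ref{generic}. The lattice $M_b(\Z_p^3)$ is ordinary, since $b$ is upper triangular. It has no lift by Proposition \ref{obstruction}(1). Its length is $p\le2p-2$, so by Proposition \ref{weak} it comes from no stable lattice.
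\end{proof}

\section{The point of the torsor}

In this section $k$ is algebraically closed, and we prove Theorem \ref{torsor}.

\subsection{Existence}

Let $F$ be the functor of Proposition \ref{ca} or of Theorem \ref{adjoint}, and put $T(M)=\T(F(M))$. Then $M$ comes from $T(M)$. Since the underlying module of $F(M)$ is $M\otimes S$, formula \eqref{periods} gives a $\otimes$-isomorphism $T(M)\otimes W(k_1)\simeq M\otimes W(k_1)$. It suffices to find one over $W$: every admissible module has a strongly divisible lattice, so inverting $p$ will give $\iota$.

Work in a small skeleton of the category. Let $I$ be a finite set of objects containing $W$, and let $m\ge1$. Let $Z_{I,m}$ be the set of families of isomorphisms
\[
\iota_M:T(M)\otimes W/p^m\simeq M/p^m\qquad(M\in I)
\]
with $\iota_W=\mathrm{id}$ which are compatible with all morphisms $M\otimes M'\to M''$, for $M,M',M''\in I$. In Witt coordinates, $Z_{I,m}$ is the set of $k$-points of a $k$-scheme of finite type. This scheme has a $k_1$-point, so $Z_{I,m}$ is not empty. The compatible families of automorphisms of the $M/p^m$ are the $k$-points of an algebraic group, which acts simply transitively on $Z_{I,m}$. The transition maps in $(I,m)$ are equivariant for morphisms of algebraic groups.

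In each $Z_{I,m}$, consider the empty set and the orbits of closed subgroups. These subsets satisfy the descending chain condition, and are stable under intersections and under direct and inverse images by the transition maps. By \cite[III, \S7, no.~4, Th\'eor\`eme 1]{Bo}, the inverse limit of the $Z_{I,m}$ is not empty. An element of it is the required $\otimes$-isomorphism over $W$.

\begin{rmq}
If $p$ is odd and the jumps of $M$ lie in $[2-p,0]$, then $M$ comes from its Fontaine--Laffaille lattice and from no other (\cite[\S V.2]{Be}, \cite[Th\'eor\`eme 1]{Do}). So our point on $\gen\B$ respects the Fontaine--Laffaille correspondence.
\end{rmq}

\subsection{The converse}

Let $\iota$ be as in (d). We may assume that $\Sigma$ contains two distinct integers $i,j$. For $M$ with jumps in $\Sigma$, let $T(M)$ now be the stable lattice with $\iota(T(M)\otimes W)=M$. It is an exact functor of $M$.

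For $l$ in the subgroup generated by $\Sigma$, the lattice $W\{l\}$ comes from $\Z_p(-l)$. Define $v(l)$ by $\iota(\Z_p(-l)\otimes W)=p^{v(l)}W\{l\}$. The function $v$ is additive, and we claim that it is zero.

Let $d\ge1$. Let $M$ have a basis $(e_m)_{m\in\Z/d}$ with $f(e_m)=e_{m+1}$, where $e_0$ has degree $j$ and the other vectors have degree $i$. The ring $R=W(\F_{p^d})$ acts on $M$ by $a\cdot e_m=\sigma^m(a)e_m$. The Lie algebra $\g_{M[1/p]}$ commutes with $R$, so it is diagonal and its only jump is $0$. By Theorem \ref{adjoint}, $M$ comes from an $R$-stable lattice $T'$. Both $T'$ and $T(M)$ are free of rank one over $R$, so $T'=p^nT(M)$ for some $n$. Taking determinants gives $v(j+(d-1)i)=nd$. Thus $v(j-i)$ is divisible by every $d$. Hence $v(j-i)=0$, and $v=0$.

Now let $M$ be ordinary with jumps in $\Sigma$. Its graded pieces are sums of copies of the $W\{l\}$, $l\in\Sigma$. By exactness and the claim, $T(M)$ is adapted to $M$, so $M$ comes from $T(M)$ by Lemma \ref{ordinary}. Proposition \ref{counter} shows that $\Sigma$ satisfies (c). \qed

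\section{Lattices with $\G$-structure}

\subsection{Proof of Theorem \ref{group}}

Assume (i) and (ii). Let $\mathfrak h\subset\uu/p$ be the $k$-span of $\Ad(\G(k))H$. It lies in $\Fil^{1-p}(\uu/p)$ and is stable under $\G(k)$ and $\sigma$. It is graded, because it is stable under $\mu(k^\times)$ and $k$ is infinite. For any $b$, it therefore contains $\phi(H)=\Ad(b)H$ and is stable under $\phi_{1-p}$, which is the map $\theta\mapsto\Ad(b)\sigma(y)$ of \eqref{explicit}. By Lemma \ref{AS}, the congruence \eqref{theta} has a solution in $\mathfrak h$. Condition $(\mathrm H_2)$ follows from (i), so $M_b$ lifts by Proposition \ref{obstruction}(3).

Conversely, suppose that every $M_b$ lifts. As $\G(W)\to\G(k)$ is surjective, Lemma \ref{generic} and Proposition \ref{obstruction}(2) give (ii). To prove (i), suppose that the smallest weight of $\Lie\G$ is $-r$ with $r\ge p+1$. Choose a closed embedding $\G\subset GL(\Lambda)$, and an element $X$ of weight $-r$ in a homogeneous basis of $\Lie\G$. Then $X\notin p\End(\Lambda)$.

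We first show that $\exp(cX)\in\G(W)$ for all $c\in W$. Lift the dual basis to functions on $\G$ which vanish at $1$ and are homogeneous for conjugation by $\mu$. They are formal coordinates along the unit section. The coordinate axis of $X$ is an equivariant arc $u(s)\in\G(\Z_p[\![s]\!])$ with $u(s)\equiv1+sX$ modulo $s^2$. The coefficient of $s^j$ in $\log u(s)$ is an element of $\Lie\G\otimes\Q_p$ of weight $-jr$, so it vanishes for $j\ge2$. Thus $u(s)$ is the polynomial $\exp(sX)$, which therefore lies in $\G(\Z_p[s])$.

Choose $c\in W$ with $\bar c\notin\F_p$, and put $b=u(\sigma(c)-p^rc)$. Let $\mathcal C$ be the category of finite dimensional graded $\Q_p$-vector spaces $E$ with an endomorphism $X$ of degree $-r$. It is the category of representations of a group $\mathbb G_a\rtimes\mathbb G_m$. For $E$ in $\mathcal C$, let $D(E)$ be $E\otimes K$ with
\[
\phi=\mu(p)\otimes\sigma,\qquad\Fil^i=\exp(p^rcX)\bigoplus\nolimits_{l\ge i}E_l\otimes K,
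\]
where $\mu$ denotes the grading. It is a successive extension of modules $K\{l\}$, hence admissible. Since $\mu(p)u(s)\mu(p)^{-1}=u(p^{-r}s)$, the map $u(p^rc)$ identifies $M_b(\Lambda)$ with the ordinary lattice $\Lambda\otimes W\subset D(\Lambda[1/p])$.

The fibre functor $E\mapsto\V(D(E))$ is a torsor under $\mathbb G_a\rtimes\mathbb G_m$. A basis of $\Z_p(1)$ trivializes the associated $\mathbb G_m$-torsor, and this trivialization lifts because $H^1(\Q_p,\mathbb G_a)=0$. So we may identify $\V(D(E))$ with $E$. An element $h\in H_K$ then acts by $\exp(\rho(h)X)$, with $\rho(h)\in\Q_p$ independent of $E$.

As $M_b(\Lambda)$ has a lift, Lemma \ref{ordinary} gives a stable lattice $T\subset\Lambda[1/p]$ with $\mathrm{gr}_lT=\Lambda_l$ for all $l$. The map $\mathrm{gr}_lT\to\mathrm{gr}_{l-r}T$ induced by $h-1$ is $\rho(h)X$. Hence $\rho(h)X\in\End(\Lambda)$, and $\rho(H_K)\subset\Z_p$.

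Now take $E$ with basis $e_0,e$ of degrees $0,r$ and $Xe=e_0$. Then $D(E)=M(W,r,c)[1/p]$, and $\Z_pe_0\oplus\Z_pe$ is an $H_K$-stable lattice adapted to $M(W,r,c)$. Proposition \ref{gap}(1) gives $\bar c\in\F_p$, a contradiction. \qed

\subsection{Examples}

\emph{Reductive groups.} Let $\G$ be split reductive, let $\mu$ be a cocharacter of a split maximal torus, and let $p\ge5$. Let $R$ be an irreducible component of the root system. If $p\nmid\langle\alpha,\mu\rangle$ for some $\alpha\in R$, the ideal $\mathfrak h$ contains the root space of $\alpha$. It then contains all the root spaces of $R$, by Weyl conjugation and because the non-zero structure constants between root vectors are units. Otherwise the root groups of $R$ fix $H$ modulo $p$, and $\mathfrak h$ has no component on these root spaces. So the conditions of Theorem \ref{group} say that, for each $R$,
\[
|\langle\alpha,\mu\rangle|\le p-1\ \text{ for all }\alpha\in R,\qquad\text{or}\qquad\langle\alpha,\mu\rangle\in\{0,\pm p\}\ \text{ for all }\alpha\in R.
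\]

\emph{Galois representations.} Suppose that $M_b$ lifts to $F$ and that $\G$ has connected special fibre. The fibre functor $\T\circ F$ is a $\G$-torsor over $\Z_p$ \cite{Br}, which is trivial by Lang's theorem. We obtain a crystalline representation $\Gamma_K\to\G(\Z_p)$ with $\N(\Lambda)/\pi\simeq M_b(\Lambda)$ for all $\Lambda$. By Proposition \ref{exist}(1), this applies for every $p$, $k$ and $b$, and every cocharacter over $W$ whose weights on $\Lie\G_W$ are $\ge2-p$ (or $\ge1-p$ if $\cd_pk=0$). For cocharacters not defined over $\Z_p$, and for $p=2$, we do not claim a classification like Theorem \ref{group}.

\emph{Dimension two.} Let $K=\Q_p$ with $p$ odd, let $\OO$ be the ring of integers of a finite extension of $\Q_p$, and let $a\in\OO$. As in \cite{BLZ}, consider the lattice $M=\OO e_1\oplus\OO e_2$ with jumps $0$ and $r$ given by
\[
\phi(e_1)=p^re_2,\qquad\phi(e_2)=-e_1+ae_2,\qquad\Fil^rM=\OO e_1.
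\]
Suppose that $p\le r\le2p-3$. Then $\Fil^{1-p}\End(M)=\Fil^0\End(M)$, and $\phi_{1-p}$ vanishes on it modulo $p$. Moreover $\phi(H)e_1=ra\,e_2$. By Theorem \ref{single}, $M$ comes from a stable lattice if and only if $ra\in p\OO$. In particular, if $r>p$ and $0<v_p(a)<1$, it comes from none, although the representation is irreducible over $\OO[1/p]$.

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{TVX}
\bibitem[Be]{Be} L. Berger, \emph{Limites de repr\'esentations cristallines}, Compositio Math. 140 (2004), 1473--1498.
\bibitem[BLZ]{BLZ} L. Berger, H. Li, H. J. Zhu, \emph{Construction of some families of $2$-dimensional crystalline representations}, Math. Ann. 329 (2004), 365--377. Cited in the version arXiv:math/0310275.
\bibitem[Bh]{Bh} B. Bhatt, \emph{Prismatic $F$-gauges}, lecture notes, Princeton, 2022.
\bibitem[BK]{BK} S. Bloch, K. Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 333--400.
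\bibitem[BL]{BL} J. Booher, B. Levin, \emph{$G$-valued crystalline deformation rings in the Fontaine--Laffaille range}, arXiv:2010.02328.
\bibitem[Bo]{Bo} N. Bourbaki, \emph{Th\'eorie des ensembles}, Hermann, 1970.
\bibitem[Br]{Br} M. Broshi, \emph{$G$-torsors over a Dedekind scheme}, J. Pure Appl. Algebra 217 (2013), 11--19.
\bibitem[CF]{CF} P. Colmez, J.-M. Fontaine, \emph{Construction des repr\'esentations $p$-adiques semi-stables}, Invent. Math. 140 (2000), 1--43.
\bibitem[Do]{Do} L. Dorat, \emph{$G$-structures enti\`eres et modules de Wach}, Doc. Math. 12 (2007), 399--440; arXiv:math/0703581.
\bibitem[Fo]{Fo} J.-M. Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux I}, The Grothendieck Festschrift II, Birkh\"auser, 1990, 249--309.
\bibitem[FL]{FL} J.-M. Fontaine, G. Laffaille, \emph{Construction de repr\'esentations $p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 547--608.
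\bibitem[IKY]{IKY} N. Imai, H. Kato, A. Youcis, \emph{An integral analogue of Fontaine's crystalline functor}, arXiv:2504.16282.
\bibitem[Ki]{Ki} M. Kisin, \emph{Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. 23 (2010), 967--1012.
\bibitem[La]{La} G. Laffaille, \emph{Groupes $p$-divisibles et modules filtr\'es: le cas peu ramifi\'e}, Bull. Soc. Math. France 108 (1980), 187--206.
\bibitem[PY]{PY} D. Pham, S. Yin, \emph{On some new cases of the Breuil--M\'ezard conjecture for $\check G$-crystalline representations}, arXiv:2612.15926.
\bibitem[TVX]{TVX} G. Terentiuk, V. Vologodsky, Y. Xu, \emph{Prismatic $F$-gauges and Fontaine--Laffaille modules}, arXiv:2402.17755.
\bibitem[Va]{Va} A. Vasiu, \emph{A motivic conjecture of Milne}, arXiv:math/0308202.
\bibitem[Wa]{Wa} N. Wach, \emph{Repr\'esentations cristallines de torsion}, Compositio Math. 108 (1997), 185--240.
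\bibitem[Wi]{Wi} J.-P. Wintenberger, \emph{Un scindage de la filtration de Hodge pour certaines vari\'et\'es alg\'ebriques sur les corps locaux}, Ann. of Math. 119 (1984), 511--548.
\end{thebibliography}

\end{document}
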